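\documentclass[3p,times,authoryear]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\con}{\operatorname{con}}

\begin{document}

\begin{frontmatter}

\title{A short proof of equilibrium existence in graphon games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textit{Graphon games} describe network interactions among a measure space of agents. Otsuka (2025) proved that such a game has a Nash equilibrium when the strategy sets are weakly compact convex subsets of a separable Banach space and the utility functions are weakly continuous and quasi-concave. We give a short proof of this theorem from Brouwer's fixed point theorem. Strategy profiles are placed in a Hilbert space, approximate equilibria are obtained from an explicit single-valued response, and one weak limit is taken. The proof needs neither Diestel's weak compactness theorem, nor the best response correspondence, nor a set-valued fixed point theorem. It also does not require the space of agents to be essentially countably generated.
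\end{abstract}

\begin{keyword}
Graphon game \sep Continuum of agents \sep Existence of equilibria \sep Brouwer's fixed point theorem
\JEL C62, C72
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

In a network game, an agent's payoff depends on her own action and on a weighted average of the actions of her neighbors. When the network is large, it is convenient to replace the agents by a continuum and the adjacency matrix by a measurable kernel. The resulting model is the \textit{graphon game} of \cite{PO2023}, who establish the existence of an equilibrium for smooth and strictly concave utilities. The main theorem of \citet[Theorem 4.1]{Otsuka2025} shows that the hypotheses familiar from finite-player games, continuity and quasi-concavity, are enough. In that theorem, the strategy sets may vary with the agent and may lie in an infinite-dimensional Banach space.

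The proof given there applies the Kakutani--Fan--Glicksberg theorem to the best response correspondence on a set of Bochner integrable functions. It uses Diestel's theorem to make the domain weakly compact, a measurable maximum argument to make the values nonempty, and a metrizability argument to verify upper hemicontinuity. One may therefore ask two questions:
\begin{enumerate}
\item Does existence depend on the theory of weak compactness in spaces of Bochner integrable functions?
\item Does it require the best response correspondence and an infinite-dimensional fixed point theorem?
\end{enumerate}
We show that the answer to both is no.

The first step of our proof concerns compactness. We record a strategy profile through countably many linear functionals, scaled so that the profiles form a bounded subset of a Hilbert space. Weak subsequential limits then exist automatically. The compactness of each individual strategy set shows that these limits are again profiles.

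The second step concerns the fixed point. Each agent compares only $n$ trial strategies and plays a weighted average of those that come within $1/n$ of the best of them. This response is given by a formula, so its measurability and continuity can be read off, and Brouwer's theorem provides an approximate fixed point. Any weak limit of these points as $n\to\infty$ is a Nash equilibrium.

Section \ref{sec:literature} discusses earlier work and the origin of the ideas we use. Section \ref{sec:notation} lists the standard facts we need and describes the model. Section \ref{sec:existence} states the theorem and compares the two proofs, and Section \ref{sec:conclusion} concludes. The complete proof is in the Appendix.

\section{Related literature}\label{sec:literature}

Equilibrium existence for a continuum of players goes back to \cite{Schmeidler1973}, who applies the Fan--Glicksberg theorem to best responses in the weak topology of an $L^1$ space. \cite{Khan1986} extends the result to strategy sets in a Banach space, and \cite{KPY1989} allow non-ordered preferences. \cite{Balder1999,Balder2002} treats a much wider class of continuum games by means of Young measures, and his model is developed further by \cite{MT2008} and \cite{CP2014}. These papers aim at generality. The arguments known to us that reach the generality of Otsuka's theorem combine a compactness theorem for vector-valued functions or Young measures with a fixed point theorem for correspondences in infinite dimensions. Our aim is to do without both.

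The compactness theorem used by Otsuka is due to \cite{Diestel1977}, in the form given by \citet[Theorem 3.1]{Yannelis1991}. Its usual proofs rest on James' theorem or on the factorization of weakly compact operators. \cite{Ulger1991} and \cite{DRS1993} characterize weak compactness in $L^1(\mu,E)$ through almost everywhere convergent convex combinations. The statement of our Lemma \ref{lem:compact} belongs to this circle of results. We prove it directly, using the standard device of a countable separating family of functionals.

The weights in our response are those that \cite{Nash1950} used for finite games in his dissertation, and the reduction to Brouwer's theorem is the usual proof of the theorem of \cite{Schauder1930}. Smoothed best responses have also been applied to large populations. \cite{MR2023} combine them with the Schauder--Tychonoff theorem in population games with finitely many strategies, and \cite{DPS2026} use a vanishing-noise argument in congestion games. Here the smoothing is applied to a growing list of measurable selections, which accommodates infinite-dimensional strategy sets that vary with the agent.

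The work closest to ours is \cite{Otsuka2025}, which generalizes an existence theorem of \cite{RP2023} for one-dimensional strategies. One idea of Otsuka's proof, which he credits to \cite{KY1991}, is retained here: Mazur's lemma turns weak convergence of profiles into pointwise convergence of convex combinations. None of his lemmas is assumed.

\section{Notations and definitions}\label{sec:notation}

\subsection{Preliminaries}

Throughout, $(T,\Sigma,\mu)$ is a complete finite measure space, and $E$ is a separable real Banach space with dual $E^*$ and Borel $\sigma$-algebra $\mathcal B(E)$. We write $\con A$ for the convex hull of $A$. Apart from the Hahn--Banach theorem and scalar integration theory, we use the following four facts.

\begin{itemize}
\item[P.1] (Pettis.) A function $f:T\to E$ is measurable if and only if $x^*\circ f$ is measurable for all $x^*\in E^*$. In that case it is an a.e.\ norm limit of simple functions. If also $\int\|f\|\,d\mu<\infty$, then $f$ is Bochner integrable and $x^*(\int f\,d\mu)=\int x^*\circ f\,d\mu$ \citep[Chapter II]{DU1977}.

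\item[P.2] (Castaing.) Let $S$ be a correspondence from $T$ to $E$ with nonempty closed values whose graph is in $\Sigma\otimes\mathcal B(E)$. Then there are measurable functions $a_1,a_2,\dots:T\to E$ such that $\{a_k(t):k\in\mathbf N\}$ is a norm dense subset of $S(t)$ for every $t$ \citep[Theorem III.30]{CV1977}.

\item[P.3] In a Hilbert space, every bounded sequence has a weakly convergent subsequence. If $y_n\to y$ weakly, then $y$ is in the norm closure of $\con\{y_m:m\ge n\}$ for every $n$ (Mazur's lemma). The nearest point map onto a nonempty closed convex set is continuous \citep[Chapters 3 and 5]{Brezis2011}.

\item[P.4] (Brouwer.) A continuous map of a nonempty, compact, convex, finite-dimensional set into itself has a fixed point.
\end{itemize}

\subsection{Graphon games}

We use the model of \cite{Otsuka2025}.

\begin{definition}
A \textit{graphon game} $\mathcal G=((T,\Sigma,\mu),W,S,U)$ consists of the space of agents and
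\begin{itemize}
\item a $\Sigma\otimes\Sigma$-measurable function $W:T\times T\to[0,1]$, the \textit{graphon};\footnote{If $W$ is measurable only for the completed product $\sigma$-algebra, replace it by a $\Sigma\otimes\Sigma$-measurable version. This affects the aggregates of a fixed null set of agents only, so the equilibria are unchanged.}
\item a \textit{strategy set} $S(t)\subset E$ for each agent $t$, with graph $G_S=\{(t,a):a\in S(t)\}$;
\item a \textit{utility function} $U:G_S\times E\to\mathbf R$.
\end{itemize}
\end{definition}

\begin{definition}
A \textit{strategy profile} is a Bochner integrable selection $f$ of $S$, so that $f(t)\in S(t)$ a.e. The \textit{local aggregate} that it generates for agent $t$ is
\[
\WW f(t)=\int_T W(t,s)f(s)\,d\mu(s).
\]
The profile is a \textit{Nash equilibrium} if, for a.e.\ $t$,
\[
U(t,f(t),\WW f(t))\ge U(t,a,\WW f(t))\quad\text{for all }a\in S(t).
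\]
\end{definition}

\section{Existence results}\label{sec:existence}

The hypotheses of Otsuka's theorem, in his numbering, are as follows.
\begin{itemize}
\item[A.1] Up to null sets, $\Sigma$ is generated by countably many sets.
\item[A.2] Every $S(t)$ is a nonempty, weakly compact, convex set.
\item[A.3] $G_S\in\Sigma\otimes\mathcal B(E)$, and there is $\phi\in L^1(\mu)$ with $\sup_{a\in S(t)}\|a\|\le\phi(t)$ a.e.
\item[A.4] For each $t$, the map $(a,e)\mapsto U(t,a,e)$ is continuous on $S(t)\times E$ for the product of the weak topologies.
\item[A.5] For each $t$ and $e$, the map $a\mapsto U(t,a,e)$ is quasi-concave on $S(t)$.
\item[A.6] For each $e$, the map $(t,a)\mapsto U(t,a,e)$ is $\Sigma\otimes\mathcal B(E)$-measurable on $G_S$.
\end{itemize}
We prove his theorem without using the first of them.

\begin{theorem}\label{the:main}
Every graphon game satisfying A.2--A.6 has a Nash equilibrium.
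\end{theorem}
\begin{proof}
The proof is in Section \ref{sec:proof}.
\end{proof}

Otsuka's two corollaries, for network games and for a continuum of agents, are the cases in which $T$ is a finite set with the uniform measure and the Lebesgue interval, respectively.

\begin{remark}
The two proofs compare as follows.
\begin{center}
\begin{tabular}{p{0.17\textwidth}p{0.38\textwidth}p{0.33\textwidth}}
\hline
Task & \cite{Otsuka2025} & This paper\\
\hline
Compactness & Diestel's theorem, separability of $L^1(\mu,E)$, weak metrizability & Bounded sequences in a Hilbert space\\[2pt]
Measurable response & Measurability of the value function and of the graph of the argmax, then Aumann's selection theorem & An explicit formula built from P.2\\[2pt]
Fixed point & Kakutani--Fan--Glicksberg & Brouwer\\[2pt]
Limit argument & Maximum theorem, Mazur's lemma, separation theorem & Mazur's lemma and an upper contour set\\
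\hline
\end{tabular}
\end{center}
The omission of A.1 is only a by-product. In the original argument A.1 permits the use of sequences, for which the Eberlein--\v Smulian theorem could be invoked instead.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The one tool from the theory of measurable correspondences that remains is P.2, whose proof involves the measurable projection theorem. We apply it once, to the given correspondence $S$. Some selection result is unavoidable, because for constant $U$ Theorem \ref{the:main} asserts precisely that $S$ has a measurable selection. If all agents share one strategy set, any dense sequence of constants can serve as the $a_k$, and P.2 is not needed.

The graphon enters only through the measurability of $\WW g$ and part (c) of Lemma \ref{lem:compact}. The proof therefore applies to any other $E$-valued aggregate with these two properties. Otsuka's characterization of equilibria as limits of approximate equilibria of network games does not depend on the existence theorem, and we have not revisited it.

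\section{Appendix}

\subsection{Proof of Theorem \ref{the:main}}\label{sec:proof}

Take $\phi$ as in A.3, enlarged so that $\phi\ge1$. Let $X$ be the set of strategy profiles, two profiles being identified if they agree a.e. By A.2, A.3 and P.1, the set $X$ is convex and contains every measurable selection of $S$. Weakly compact sets are norm closed, so we may fix $a_1,a_2,\ldots\in X$ as in P.2.

Since $E$ is separable, there are functionals $x_1^*,x_2^*,\dots$ of norm at most one that separate the points of $E$.\footnote{For a dense sequence $\{z_i\}$ in $E$, choose $x_i^*$ with $\|x_i^*\|\le 1$ and $x_i^*(z_i)=\|z_i\|$.} Let $H$ be the Hilbert space of sequences $y=(y_i)$ in $L^2(\mu)$ with $\|y\|_H^2=\sum_i\int y_i^2\,d\mu<\infty$. The map
\[
f\longmapsto\left(2^{-i}\,\frac{x_i^*\circ f}{\phi}\right)_{i\in\mathbf N}
\]
from $X$ to $H$ is affine and injective, and we use it to regard $X$ as a convex subset of $H$. For $f,g\in X$,
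\begin{equation}\label{eq:bound}
\|f\|_H^2\le\mu(T),\qquad \|f-g\|_H^2\le\int_T\frac{\|f(t)-g(t)\|^2}{\phi(t)^2}\,d\mu(t),
\end{equation}
and the last integrand is at most $4$ a.e. The symbol $\rightharpoonup$ denotes weak convergence in $H$.

\begin{lemma}\label{lem:compact}
\textup{(a)} Every sequence in $X$ has a subsequence that converges weakly in $H$ to an element of $X$. Moreover, if $f_n,f\in X$ and $f_n\rightharpoonup f$, then:
\begin{itemize}
\item[\textup{(b)}] there are $h_n\in\con\{f_m:m\ge n\}$ such that $h_n(t)\to f(t)$ weakly in $E$ for a.e.\ $t$;
\item[\textup{(c)}] $\WW f_n(t)\to\WW f(t)$ weakly in $E$ for every $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $f_n\in X$ and $f_n\rightharpoonup y\in H$. By Mazur's lemma, there are $h_n\in\con\{f_m:m\ge n\}$ with $\|h_n-y\|_H\le2^{-n}$. Since $\sum_n\|h_n-y\|_H^2<\infty$, for a.e.\ $t$ we have $h_n(t)\in S(t)$ for all $n$ and
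\[
x_i^*(h_n(t))\to 2^i\phi(t)y_i(t)\quad\text{for all }i.
\]
For such $t$, any two weak cluster points of $\{h_n(t)\}$ agree under every $x_i^*$, so they coincide. As $S(t)$ is weakly compact, $h_n(t)$ converges weakly to a point $h(t)\in S(t)$. Put $h=a_1$ on the remaining null set. Each $x^*\circ h$ is an a.e.\ limit of measurable functions, so $h\in X$ by P.1, and the display shows that $h=y$ in $H$. This proves (b). It also proves (a), because $X$ is bounded in $H$.

For (c), fix $t\in T$ and $x^*\in E^*$. The function
\[
L(g)=x^*(\WW g(t))=\int_T W(t,s)\,x^*(g(s))\,d\mu(s)
\]
is bounded and affine on $X$. Let $c$ be the limit of a convergent subsequence of $\{L(f_n)\}$, and apply (b) to the corresponding subsequence of $\{f_n\}$. Then $L(h_n)\to c$ because $L$ is affine, while $L(h_n)\to L(f)$ by dominated convergence with bound $\|x^*\|\phi$. Hence $c=L(f)$, and so $L(f_n)\to L(f)$.
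\end{proof}

\begin{lemma}\label{lem:approx}
For every $n\in\mathbf N$, there are $f_n,g_n\in X$ such that $\|f_n-g_n\|_H\le1/n$ and
\begin{equation}\label{eq:approx}
U(t,f_n(t),\WW g_n(t))\ge\max_{k\le n}U(t,a_k(t),\WW g_n(t))-\frac1n\quad\text{for a.e.\ }t.
\end{equation}
\end{lemma}

\begin{proof}
Fix $n$. For $g\in X$, $t\in T$ and $k\le n$, put $u_k(t,g)=U(t,a_k(t),\WW g(t))$ and
\[
w_k(t,g)=\max\Big\{0,\;u_k(t,g)-\max_{j\le n}u_j(t,g)+\frac1n\Big\},\qquad
Rg(t)=\frac{\sum_{k\le n}w_k(t,g)\,a_k(t)}{\sum_{k\le n}w_k(t,g)}.
\]
The denominator is at least $1/n$. The point $Rg(t)\in S(t)$ is a convex combination of those $a_k(t)$ with $u_k(t,g)>\max_{j\le n}u_j(t,g)-1/n$. Thus, by A.5, inequality \eqref{eq:approx} holds whenever $f_n=Rg_n$.

The map $R$ sends $X$ into $X$. Indeed, $\WW g$ is measurable by Fubini's theorem and P.1. The function $t\mapsto U(t,a_k(t),e(t))$ is measurable for constant $e$ by A.6, hence for simple $e$, and hence for all measurable $e$ by P.1 and A.4. So each $u_k(\cdot,g)$ is measurable, and so is $Rg$.

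If $g^m\rightharpoonup g$ in $X$, then $u_k(t,g^m)\to u_k(t,g)$ for all $t$ and $k$, by Lemma \ref{lem:compact}(c) and A.4. Hence $\|Rg^m(t)-Rg(t)\|\to0$ for all $t$, and $\|Rg^m-Rg\|_H\to0$ by \eqref{eq:bound} and bounded convergence. It follows that $R$ is continuous for the norm of $H$ and, by Lemma \ref{lem:compact}(a), that $R(X)$ is compact for this norm.

Let $K\subset X$ be the convex hull of a finite $1/n$-net of $R(X)$, and let $P$ be the nearest point map of $H$ onto $K$. By Brouwer's theorem, $P\circ R:K\to K$ has a fixed point $g_n$. Put $f_n=Rg_n$. Then $\|f_n-g_n\|_H=\|f_n-Pf_n\|_H\le1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}]
Take $f_n,g_n$ from Lemma \ref{lem:approx}. The conclusions of that lemma remain true when we pass to a subsequence and relabel it, so by Lemma \ref{lem:compact}(a) we may assume that $g_n\rightharpoonup f\in X$. Then $f_n\rightharpoonup f$ as well. Choose $h_n\in\con\{f_m:m\ge n\}$ as in Lemma \ref{lem:compact}(b).

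Fix an agent $t$ for whom $h_n(t)\to f(t)$ weakly, and for whom $f_n(t)\in S(t)$ and \eqref{eq:approx} hold for all $n$. Almost every agent qualifies. Write $u=U(t,\cdot,\cdot)$, $e_n=\WW g_n(t)$ and $e=\WW f(t)$. By Lemma \ref{lem:compact}(c), $e_n\to e$ weakly. Since $u$ is jointly continuous and $S(t)$ is compact in the weak topology,
\[
\delta_n:=\sup_{a\in S(t)}|u(a,e_n)-u(a,e)|\to0.
\]
By \eqref{eq:approx}, we have $u(f_n(t),e)\ge u(a_k(t),e)-1/n-2\delta_n$ whenever $n\ge k$. Hence, for each $k$ and $\epsilon>0$, the set
\[
\{a\in S(t):u(a,e)\ge u(a_k(t),e)-\epsilon\}
\]
contains $f_n(t)$ for all large $n$. This set is convex by A.5, so it contains $h_n(t)$ for all large $n$. It is weakly closed by A.4, so it contains $f(t)$. Therefore $u(f(t),e)\ge u(a_k(t),e)$ for every $k$. Since the $a_k(t)$ are dense in $S(t)$ and $u(\cdot,e)$ is continuous, $f(t)$ maximizes $u(\cdot,e)$ over $S(t)$. Thus $f$ is a Nash equilibrium.
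\end{proof}

\begin{thebibliography}{22}

\bibitem[Balder(1999)]{Balder1999}
Balder, E.J., 1999. On the existence of Cournot--Nash equilibria in continuum games. Journal of Mathematical Economics 32, 207--223.

\bibitem[Balder(2002)]{Balder2002}
Balder, E.J., 2002. A unifying pair of Cournot--Nash equilibrium existence results. Journal of Economic Theory 102, 437--470.

\bibitem[Brezis(2011)]{Brezis2011}
Brezis, H., 2011. Functional Analysis, Sobolev Spaces and Partial Differential Equations. Springer.

\bibitem[Carmona and Podczeck(2014)]{CP2014}
Carmona, G., Podczeck, K., 2014. Existence of Nash equilibrium in games with a measure space of players and discontinuous payoff functions. Journal of Economic Theory 152, 130--178.

\bibitem[Castaing and Valadier(1977)]{CV1977}
Castaing, C., Valadier, M., 1977. Convex Analysis and Measurable Multifunctions. Lecture Notes in Mathematics 580, Springer.

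\bibitem[Diestel(1977)]{Diestel1977}
Diestel, J., 1977. Remarks on weak compactness in $L_1(\mu,X)$. Glasgow Mathematical Journal 18, 87--91.

\bibitem[Diestel et~al.(1993)]{DRS1993}
Diestel, J., Ruess, W.M., Schachermayer, W., 1993. On weak compactness in $L^1(\mu,X)$. Proceedings of the American Mathematical Society 118, 447--453.

\bibitem[Diestel and Uhl(1977)]{DU1977}
Diestel, J., Uhl, J.J., 1977. Vector Measures. American Mathematical Society.

\bibitem[Dupont et~al.(2026)]{DPS2026}
Dupont, A., Petit, Q., S\'eguret, A., 2026. Non-potential congestion games with a continuum of players. arXiv:2610.18035.

\bibitem[Khan(1986)]{Khan1986}
Khan, M.A., 1986. Equilibrium points of nonatomic games over a Banach space. Transactions of the American Mathematical Society 293, 737--749.

\bibitem[Khan and Yannelis(1991)]{KY1991}
Khan, M.A., Yannelis, N.C., 1991. Equilibria in markets with a continuum of agents and commodities, in: Khan, M.A., Yannelis, N.C. (Eds.), Equilibrium Theory in Infinite Dimensional Spaces. Springer, pp. 233--248.

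\bibitem[Kim et~al.(1989)]{KPY1989}
Kim, T., Prikry, K., Yannelis, N.C., 1989. Equilibria in abstract economies with a measure space of agents and with an infinite dimensional strategy space. Journal of Approximation Theory 56, 256--266.

\bibitem[Martins-da-Rocha and Topuzu(2008)]{MT2008}
Martins-da-Rocha, V.F., Topuzu, M., 2008. Cournot--Nash equilibria in continuum games with non-ordered preferences. Journal of Economic Theory 140, 314--327.

\bibitem[Mukherjee and Roy(2023)]{MR2023}
Mukherjee, S., Roy, S., 2023. Regularized Bayesian best response learning in finite games. arXiv:2111.13687.

\bibitem[Nash(1950)]{Nash1950}
Nash, J.F., 1950. Non-Cooperative Games. Ph.D. thesis, Princeton University.

\bibitem[Otsuka(2025)]{Otsuka2025}
Otsuka, M., 2025. Graphon games and an idealized limit of large network games. arXiv:2504.01944.

\bibitem[Parise and Ozdaglar(2023)]{PO2023}
Parise, F., Ozdaglar, A., 2023. Graphon games: A statistical framework for network games and interventions. Econometrica 91, 191--225.

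\bibitem[Rokade and Parise(2023)]{RP2023}
Rokade, K., Parise, F., 2023. Graphon games with multiple Nash equilibria: Analysis and computation. SSRN working paper 4354931.

\bibitem[Schauder(1930)]{Schauder1930}
Schauder, J., 1930. Der Fixpunktsatz in Funktionalr\"aumen. Studia Mathematica 2, 171--180.

\bibitem[Schmeidler(1973)]{Schmeidler1973}
Schmeidler, D., 1973. Equilibrium points of nonatomic games. Journal of Statistical Physics 7, 295--300.

\bibitem[{\"U}lger(1991)]{Ulger1991}
\"Ulger, A., 1991. Weak compactness in $L^1(\mu,X)$. Proceedings of the American Mathematical Society 113, 143--149.

\bibitem[Yannelis(1991)]{Yannelis1991}
Yannelis, N.C., 1991. Integration of Banach-valued correspondences, in: Khan, M.A., Yannelis, N.C. (Eds.), Equilibrium Theory in Infinite Dimensional Spaces. Springer, pp. 2--35.

\end{thebibliography}

\end{document}
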